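\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\OGB}{\Omega_{\rm GB}}
\newcommand{\osc}{\mathop{\rm osc}\nolimits}

\begin{document}

\title{STARS FREEZE A QUINTESSENCE--GAUSS-BONNET COUPLING:\\
COSMOLOGICAL BOUNDS WHICH SURVIVE SCREENING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar field coupled to the Gauss-Bonnet invariant contributes a
fraction $\OGB$ to the Friedmann equation. Existing bounds on it can be
avoided: the solar-system ones suppose that the field is not screened,
and the one from GW170817 disappears for a family of tuned couplings. We
derive a bound free of both restrictions, for arbitrary coupling
functions, potential, kinetic term and cubic Galileon term. Suppose that
the metric near a star of mass $m$ and radius $r_*$ is close to
Schwarzschild's, and that gravitons propagate there stably and faster
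than $c/2$. We prove that the local coupling, which is a squared length,
can then only drift at a mean rate of order $r_*^2/m$. No symmetry or
smallness of the scalar field is needed. A convexity argument transfers
this constraint to cosmology. Using the Sun, the mean of $\OGB$ over the
last 4~Gyr is at most $2\times10^{-8}+8\times10^{-5}(L/10\,{\rm Mpc})^2$
in absolute value, where $L$ is any scale on which the averaged coupling
roughly follows the homogeneous solution. If the local field shares the
cosmological evolution, as in the usual Vainshtein solutions, the term in
$L$ is absent, and the same hypotheses around an old neutron star give
$3\times10^{-17}$.
\end{abstract}

\section{Introduction}
A scalar partner of the graviton can couple to the square of the
curvature without adding any degree of freedom, provided it does so
through the Gauss-Bonnet invariant ${\cal G}=R_{\mu\nu\rho\sigma}^2
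-4R_{\mu\nu}^2+R^2$. Such a coupling occurs in string effective actions,
and it has often been proposed as an ingredient of dark
energy~\cite{nos05,km07}. To matter at the present curvature of the
universe, however, it must be of the order of the squared Hubble radius.
One must then ask whether so large a coupling can be hidden in the much
stronger curvature surrounding a star.

Esposito-Far\`ese~\cite{gef03} first addressed this question by combining
cosmological and solar-system data. He reconstructed the coupling function
which mimics a cosmological constant when the scalar field has neither a
potential nor a coupling to matter, and found that this model fails the
classical tests. Models with more free functions were left open.
Amendola, Charmousis and Davis~\cite{acd07} included a potential and
obtained $|\OGB|\lesssim3.6\times10^{-32}$ from the Cassini data. They
assumed that the local solution is perturbative, that the field has the
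same value in the solar system as in cosmology, and that $\dot\varphi\sim
H$. They also listed ways to escape their bound: a chameleon effect, a
scalar mass, direct or non-universal couplings to matter, higher-order
kinetic terms, and other branches of solutions. A Gauss-Bonnet chameleon
was indeed proposed soon afterwards~\cite{in09}. The speed of gravitational
waves~\cite{gw17} has since given an independent
constraint~\cite{ez17,gpy18}, but the coupling can be tuned so that this
speed is exactly that of light on the cosmological
background~\cite{oo19,tdkr23}.

Our aim is to bound $\OGB$ in a way which is insensitive to all these
possibilities. We set $c=1$ and consider the action
\begin{eqnarray}
S&=&\frac{1}{16\pi G}\int\sqrt{-g}\,\Big\{R-\frac14F(\varphi)\,{\cal G}
+G_2(\varphi,Z)+G_3(\varphi,Z)\,\Box\varphi\Big\}\nonumber\\
&&+\sum_iS_i[\psi_i;A_i^2(\varphi)g_{\mu\nu}]\ ,
\qquad Z\equiv(\partial_\mu\varphi)^2\ ,
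\label{action}
\end{eqnarray}
where $F$, $G_2$, $G_3$ and the couplings $A_i$ to the matter species
$\psi_i$ are arbitrary. The class of theories of Ref.~\cite{gef03}, with
its three functions $A$, $V$ and $W$, corresponds to $A_i=A$,
$G_2=-2Z-4V$, $G_3=0$ and $F=64\pi G\hbar\,W$. We never solve the scalar
equation. We regard $F$ as a twice continuously differentiable function on
spacetime, and use the fact that its second derivatives determine the
causal cone of the graviton.

In Section 2, we recall this fact and what is known from it. In Section 3,
we prove that $F$ is almost constant in time near a star. Section 4 limits
the difference between this frozen value and the cosmological one. The
bounds on $\OGB$ are derived in Section 5, and their scope is summarized
in Section 6.

\section{Cosmological and gravitational-wave constraints}
The metric field equation of action (\ref{action}) may be written as
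\begin{equation}
-\frac14\,\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\kappa}\,
R^{\rho\sigma}{}_{\alpha\beta}\,C^\kappa{}_\gamma=8\pi G\,T^\mu{}_\nu\ ,
\qquad
C_{\mu\nu}\equiv g_{\mu\nu}+\nabla_\mu\nabla_\nu F\ ,
\label{field}
\end{equation}
where $\delta$ is the generalized Kronecker symbol. The left-hand side is
the Einstein tensor when $F$ is constant. The tensor $T_{\mu\nu}$ collects
the contributions of matter, $G_2$ and $G_3$, none of which contains
second derivatives of the metric. The kinetic term of the metric is
therefore fixed by $C_{\mu\nu}$. Reall~\cite{reall21} showed that, on an
arbitrary background solution, the characteristic polynomial of such a
theory is the product of $(C^{-1})^{\mu\nu}\xi_\mu\xi_\nu$ and of a
quartic polynomial, and that the first factor belongs to a purely
gravitational polarization. We thus call $C_{\mu\nu}$ the graviton metric.
This result gives our hypotheses their physical meaning, but it does not
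enter the proofs.

In a spatially flat Friedmann universe, with $F=F_c(t)$ and $H=\dot a/a$,
Eq.~(\ref{field}) reads
\begin{equation}
3H^2(1-\OGB)=8\pi G\rho\ ,\qquad
2\,\frac{\ddot a}{a}\,(1-\OGB)+H^2(1-\ddot F_c)=-8\pi Gp\ ,
\label{friedmann}
\end{equation}
where
\begin{equation}
\OGB\equiv H\dot F_c\ .
\label{omega}
\end{equation}
One has $C_{00}=-(1-\ddot F_c)$ and $C_{ij}=(1-\OGB)g_{ij}$. Gravitons
thus have positive kinetic energy if $\OGB<1$, and their squared speed
$c_T^2=(1-\ddot F_c)/(1-\OGB)$ is then positive if $\ddot F_c<1$. These
two conditions forbid $\ddot a>0$ when $p\geq0$, so that the
potential-free model of Ref.~\cite{gef03} is in fact unstable. This is not
a new observation: see Ref.~\cite{hssz16} for inflation, and
Ref.~\cite{tdkr23} for the general relation between $c_T$ and the
acceleration. The models which remain to be constrained are those with a
potential or a non-standard kinetic term.

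The event GW170817 imposes $|\ddot F_c-H\dot F_c|\lesssim10^{-15}$ at low
redshift. This gives $|\OGB|\lesssim10^{-15}$ if the two terms do not
cancel, but says nothing about the size of $\OGB$ in the luminal family
\begin{equation}
\dot F_c\propto a\ .
\label{luminal}
\end{equation}
There are already indications that inhomogeneities spoil such tunings.
Copeland {\it et al.}~\cite{ckpss19} showed it for another class of
Horndeski theories, using cosmological perturbations. Nojiri, Odintsov and
Oikonomou~\cite{noo23} noted that exact luminality requires
$\nabla_\mu\nabla_\nu F\propto g_{\mu\nu}$, and that this has no
nontrivial solution around a spherical body. But the speed of gravity is
not known to fifteen digits near a star, and a constant local $F$ is
precisely what a chameleon mechanism would provide. Two things are
therefore needed: an estimate which tolerates large deformations of the
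graviton cone, and a relation between the local and cosmological values
of $F$.

\section{Local constraint on the evolution of the coupling function}
Let us consider a shell $r_*\leq r\leq2r_*$ outside a star of mass $M$,
with $r_*\geq10\,m$ and $m\equiv GM$. We compare the true metric with the
reference one
\begin{equation}
d\bar s^2=-N^2dt^2+N^{-2}dr^2+r^2d\Omega^2\ ,\qquad N^2=1-\frac{2m}{r}\ ,
\end{equation}
for which $1\leq1/N<1.12$ in the shell. Components refer to its static
orthonormal frame $(e_0,e_1,e_2,e_3)$, with $e_1$ radial. We denote by
$|\cdot|$ the Euclidean norm of a vector in this frame, and the
corresponding operator norm of a symmetric tensor. Circular orbits have
the squared velocity $v_K^2=m/(rN^2)$, whose maximum in the shell is
$v_*^2=m/(r_*-2m)$. We choose a velocity $v$ such that $v_*<v\leq3/4$, and
set
\begin{equation}
K=\frac{1+v^2}{v^2-v_*^2}\ ,\qquad
\ell=80\,\frac{r_*^2}{m}\ ,\qquad
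\lambda=\frac94K\ell=180\,K\,\frac{r_*^2}{m}\ .
\label{constants}
\end{equation}
We make two hypotheses in the shell, during the period considered.

\begin{itemize}
\item[(H1)] {\it The metric is close to Schwarzschild's.} One has
$|g_{\mu\nu}|\leq2$, and the difference between the two connections
satisfies $|\delta\Gamma^\kappa_{\mu\nu}\,\xi_\kappa|\leq|\xi|/\lambda$
for every covector $\xi$.
\item[(H2)] {\it Gravitons are stable and faster than $v$.} For every
spatial vector $w$ with $|w|\leq v$, one has $C(w,w)\geq0$ and
$C(e_0+w,e_0+w)\leq0$.
\end{itemize}

\noindent
The true metric need be neither static nor spherical. The second
hypothesis says that spatial directions lie outside the graviton cone, and
that bodies slower than $v$ move inside it. It is much weaker than the
weak-coupling condition under which these theories are known to be well
posed~\cite{kr20}, which implies $C_{\mu\nu}\simeq g_{\mu\nu}$. In
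particular, it puts no limit on the magnitude of $C_{\mu\nu}$.

We write $X_\mu=\partial_\mu F$ and $Y_{\mu\nu}=\bar\nabla_\mu
\bar\nabla_\nu F$, the latter being computed with the reference metric.
By (H1),
\begin{equation}
C=Y+E\ ,\qquad
E_{\mu\nu}\equiv g_{\mu\nu}-\delta\Gamma^\kappa_{\mu\nu}X_\kappa\ ,\qquad
|E|\leq2+|X|/\lambda\ .
\label{split}
\end{equation}
The average over the shell at fixed $t$, with the measure $dr\,d\Omega$,
is denoted $\langle\cdot\rangle$. Given an interval $[t_a,t_b]$ of
duration $\tau\geq20\,r_*$, we denote by $\|X\|$ the time average of
$\langle|X|\rangle$ over it, and similarly for other quantities. The
derivation has three steps: we bound $X$ by $Y$, then $Y$ by boundary
terms, and we finally eliminate these terms.

\medskip
The first step rests on a classical property of curved spaces. A vector
which is parallel transported around a loop comes back rotated, so that a
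single-valued vector field cannot be large unless its derivative is large
too. The null components $u_\pm=X_0\pm X_1$ obey the identities
\begin{equation}
\partial_tu_\pm=\pm\frac{m}{r^2}\,u_\pm+N\,Y(e_0,e_0\pm e_1)\ ,\qquad
\partial_ru_\pm=\frac1N\,Y(e_1,e_0\pm e_1)\ ,
\label{transport}
\end{equation}
in which $|Y(e_\alpha,e_0\pm e_1)|\leq\sqrt2\,|Y|$. Since
$\tau\geq20\,r_*$, we may cut $[t_a,t_b]$ into equal cells of duration
$2\Delta$, with $r_*\leq\Delta\leq1.1\,r_*$. Almost every event $p$ is
then a corner of exactly one coordinate rectangle of the $(t,r)$ plane,
with sides $\Delta$ and $r_*/2$, which is contained in its cell and in the
shell. We orient this rectangle so that $\chi\equiv\pm\oint m\,dt/r^2$ is
positive. Its smallest value is reached for the radii $3r_*/2$ and $2r_*$,
hence
\begin{equation}
\chi\geq\frac{7}{36}\,\frac{m\Delta}{r_*^2}\ .
\label{chi}
\end{equation}
Let us integrate Eqs.~(\ref{transport}) around the rectangle, starting
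from $p$. The two timelike sides contribute with opposite signs to the
exponent of the integrating factor, each by at most $m\Delta/r_*^2
\leq0.11$. This factor is thus smaller than $1.12$, and we get
\begin{equation}
\chi\,|u_\pm(p)|\leq(e^\chi-1)\,|u_\pm(p)|\leq
1.12\sqrt2\oint|Y|\,\Big(N|dt|+\frac{|dr|}{N}\Big)\ .
\label{loop}
\end{equation}
We now average over $p$. Each corner of the rectangle is then uniformly
distributed. By extending each timelike side to its whole cell, and each
radial side to the whole width of the shell, we see that the mean of the
last integral is at most $(4\Delta+2.24\,r_*)\|Y\|\leq6.24\,\Delta\|Y\|$.
Together with (\ref{chi}), this gives $\|u_\pm\|\leq36\sqrt2\,(r_*^2/m)
\|Y\|$. Since $(X_0^2+X_1^2)^{1/2}\leq(|u_+|+|u_-|)/\sqrt2$, the part of
$X$ in the $(t,r)$ plane has a mean norm of at most $72\,(r_*^2/m)\|Y\|$.

For the angular part $X_\perp$, we use a great circle at fixed $t$ and
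$r$, with angle $\psi$ and unit tangent $e_\psi$. Along it,
$z=X_1+iX(e_\psi)$ satisfies
\begin{equation}
\frac{dz}{d\psi}=-iNz+r\,\big[Y(e_\psi,e_1)+i\,Y(e_\psi,e_\psi)\big]\ .
\end{equation}
The bracket has a modulus of at most $|Y|$, so that the periodicity of $z$
implies $2\sin[\pi(1-N)]\,|z|\leq r\oint|Y|\,d\psi$. In the shell one has
$m/r\leq1-N<0.106$, hence $\sin[\pi(1-N)]\geq3m/r$. We average over the
base point and the direction of the circle. The mean of $|X(e_\psi)|$ over
directions is $(2/\pi)|X_\perp|$, and therefore $\|X_\perp\|\leq
(2\pi^2/3)(r_*^2/m)\|Y\|$. As $72+2\pi^2/3<80$, the two parts add up to
\begin{equation}
\|X\|\leq\ell\,\|Y\|\ .
\label{holonomy}
\end{equation}
This holds for any function $F$. It has no analogue in flat spacetime,
where a linear function has $Y=0$.

\medskip
The second step uses (H2). Let $q\equiv-C_{00}$, and let $n$ be a unit
spatial vector. Taking $w=\pm vn$, we obtain
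\begin{equation}
C_{nn}\geq0\ ,\qquad 2v\,|C_{0n}|+v^2C_{nn}\leq q\ .
\label{cone}
\end{equation}
On a unit vector of the plane $(e_0,n)$, the quadratic form $C$ thus lies
between $-q-|C_{0n}|\geq-q\,[1+1/(2v)]$ and $|C_{0n}|+C_{nn}\leq q/v^2$.
For $v\leq3/4$, this gives $|C|\leq q/v^2$. All components are therefore
controlled by a single one, which has a definite sign.

This component is not a total derivative, but it becomes one when it is
evaluated along circular orbits. Indeed,
\begin{equation}
Y_{00}=\frac{\ddot F}{N^2}-\frac{m}{r^2N}\,X_1\ ,\qquad
Y_{22}+Y_{33}=\frac{\Delta_\Omega F}{r^2}+\frac{2N}{r}\,X_1\ ,
\end{equation}
where a dot means $\partial_t$ and $\Delta_\Omega$ is the Laplacian of the
unit sphere. For a symmetric tensor $B$, let us define $\sigma(B)=B_{00}
+\frac12v_K^2(B_{22}+B_{33})$. The terms in $X_1$ cancel in $\sigma(Y)$,
and the Laplacian averages to zero, so that
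\begin{equation}
\langle\sigma(Y)\rangle=\nu\ddot f\ ,\qquad
f(t)\equiv\frac{\langle F/N^2\rangle}{\nu}\ ,\qquad
\nu\equiv\langle N^{-2}\rangle\geq1\ .
\label{average}
\end{equation}
The function $f(t)$ is a weighted mean of $F$ over the shell. On the other
hand, Eq.~(\ref{cone}) gives
\begin{equation}
-\sigma(C)\geq q\,(1-v_*^2/v^2)\geq(v^2-v_*^2)\,|C|\ .
\end{equation}
Using $C=Y+E$ and $|\sigma(E)|\leq(1+v_*^2)|E|$, we deduce
\begin{equation}
|Y|\leq|C|+|E|\leq K|E|-\frac{\sigma(Y)}{v^2-v_*^2}\ .
\end{equation}
We average this inequality, and insert it in (\ref{holonomy}) together
with (\ref{split}) and (\ref{average}):
\begin{equation}
\|X\|\leq K\ell\,\Big[\,2+\frac{\|X\|}{\lambda}
+\frac{\nu}{\tau}\,|\dot f(t_b)-\dot f(t_a)|\,\Big]\ .
\end{equation}
Because $K\ell=4\lambda/9$, the term in $\|X\|$ can be moved to the
left-hand side, which changes the prefactor $K\ell$ into $4\lambda/5$.
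Let us introduce the mean local rate of change
\begin{equation}
y(t)\equiv\frac{\langle|\dot F|/N^2\rangle}{\nu}\ ,\qquad
|\dot f|\leq y\leq\frac{1.12}{\nu}\,\langle|X|\rangle\ .
\end{equation}
Since $1.12\times4/5<1$, we have shown that
\begin{equation}
\int_{t_a}^{t_b}y\,dt\leq\lambda\,\Big[\,2(t_b-t_a)
+|\dot f(t_a)|+|\dot f(t_b)|\,\Big]\ .
\label{boundary}
\end{equation}

\medskip
The third step removes the two boundary terms. Let $J=[t_1,t_2]$ have a
duration $T\geq20\,r_*$, and suppose that (H1) and (H2) hold on the
slightly larger interval $J^+=[t_1-2\tau_0,t_2+2\tau_0]$. Let $I(s)$ be
the integral of $y$ from $t_1-s$ to $t_2+s$. Equation (\ref{boundary})
implies $I\leq\lambda\,[2(T+2s)+I']$, that is,
\begin{equation}
\big(e^{-s/\lambda}I\big)'\geq-2(T+2s)\,e^{-s/\lambda}\ .
\end{equation}
Therefore $I(0)\leq2\lambda T+4\lambda^2+e^{-\tau_0/\lambda}I(\tau_0)$.
Let $P=\osc_{J^+}f$, where $\osc$ denotes the maximum minus the minimum.
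By the mean value theorem, each of the intervals $[t_1-2\tau_0,t_1-\tau_0]$
and $[t_2+\tau_0,t_2+2\tau_0]$ contains a time at which $|\dot f|\leq
P/\tau_0$. Applying (\ref{boundary}) between these two times bounds
$I(\tau_0)$, and we arrive at
\begin{equation}
\int_Jy\,dt\leq2\lambda T+4\lambda^2
+2\lambda\,e^{-\tau_0/\lambda}\Big(T+4\tau_0+\frac{P}{\tau_0}\Big)\ .
\label{exact}
\end{equation}

This inequality follows from (H1) and (H2) alone. In our applications, we
will have $T=4$~Gyr, $\tau_0=1$~Myr and $\lambda<32$~yr, so that
$e^{-\tau_0/\lambda}<10^{-13000}$. From now on we take these values, and
we discard the possibility that $P$ exceeds $10^{10000}\,T^2$. For
comparison, $\OGB\sim1$ corresponds to a variation of $F_c$ of a few
$T^2$. Equation (\ref{exact}) then gives
\begin{equation}
\osc_Jf\leq\int_Jy\,dt\leq3\lambda T\ .
\label{frozen}
\end{equation}

In conclusion, {\it under hypotheses {\rm(H1)} and {\rm(H2)}, the mean of
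$|\dot F|$ near a star is at most $3\lambda$}, whatever the dynamics of
the scalar field. A cosmologically significant coupling would need $\dot
F\sim1/H$ instead. A related slowing down of the local field was found for
black holes in a quintic Horndeski model~\cite{best25}, where it is
attributed to accretion and estimated in a test-field approximation.

\section{Matching of the local coupling to the cosmological one}
It remains possible that $F$ is frozen near the stars while it evolves far
from them. We now show that the stability of the graviton limits the
resulting mismatch. The strategy of bounding the cosmological excursion of
a coupling from the screening of local bodies is that of the no-go theorem
of Wang, Hui and Khoury for chameleons~\cite{whk12}. Their argument
concerns $A(\varphi)$ and uses the scalar equation, whereas ours relies on
convexity.

Let $p$ be an event of the shell, at a time $t$ that we identify with
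cosmic time. Consider the spacelike geodesics of $g_{\mu\nu}$ which leave
$p$ isotropically in the cosmic rest frame. (Any other distribution of
directions which is symmetric under reversal would do.) Let ${\cal M}(s)$
be the mean of $F$ at the proper distance $s$ along them. Our third
hypothesis involves a length $L$ and a tolerance $\eta$, and is supposed
to hold for all such events with $t\in J$.

\begin{itemize}
\item[(H3)] {\it Gravitons are stable up to a scale where the homogeneous
solution is recovered on average.} The unit tangents $n$ of these
geodesics satisfy $C(n,n)\geq0$ up to the distance $2L$, and both
${\cal M}(L)$ and ${\cal M}(2L)$ differ from $F_c(t)$ by at most $\eta$.
\end{itemize}

\noindent
In a Friedmann universe, such a geodesic is tilted by an angle of about
$Hs$ with respect to the slices of constant time. The first condition then
only requires that gravitons have a positive kinetic energy and a speed
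smaller than about $1/(2HL)\gg1$. The second one expresses what is meant
by a cosmological background. Nothing else is assumed about the metric or
the scalar field between the shell and the distance $2L$.

Along each geodesic, definition (\ref{field}) gives
\begin{equation}
\frac{d^2F}{ds^2}=C(n,n)-1\geq-1\ .
\end{equation}
The function $h(s)={\cal M}(s)+s^2/2$ is therefore convex and even on
$[-2L,2L]$, with $h(0)=F(p)$. It follows that $2h(L)-h(2L)\leq h(0)\leq
h(L)$, and thus
\begin{equation}
-3\eta-L^2\leq F(p)-F_c(t)\leq\eta+\frac12L^2\ .
\label{offset}
\end{equation}
The same inequalities hold for $f(t)$, which is a mean of $F(p)$. Hence
$f-F_c$ stays in an interval of width $4\eta+\frac32L^2$, and
Eq.~(\ref{frozen}) yields
\begin{equation}
\osc_JF_c\leq3\lambda T+\frac32L^2+4\eta\ .
\label{general}
\end{equation}

The homogeneous solution describes the field on the scale $L$ only if
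$\eta$ is small compared with the variation that it predicts. We need very
little accuracy here, and merely choose $L$ large enough for
\begin{equation}
\eta\leq\frac18\osc_JF_c\ .
\label{homogeneous}
\end{equation}
In conclusion, {\it under hypotheses {\rm(H1)}--{\rm(H3)} and condition
{\rm(\ref{homogeneous})}, the cosmological coupling satisfies}
\begin{equation}
\boxed{\ \left|\int_{t}^{t'}\OGB\,\frac{dt}{H}\right|
\leq\osc_JF_c\leq6\lambda T+3L^2\qquad
\hbox{for all $t,t'\in J$.}\ }
\label{main}
\end{equation}
None of the functions of action (\ref{action}) appears on the right-hand
side.

The dependence on $r_*^2/m$ and on $L$ cannot be improved from these
hypotheses alone. For $F=kt$ in the Schwarzschild metric, the only
nonvanishing component of $Y$ is $Y_{01}=-km/(r^2N^2)$, so that (H2) holds
with $v=1/2$ for $|k|\leq0.6\,r_*^2/m$. One can also take $F=0$ for
$r<L/4$ and interpolate smoothly to $F_c(t)$ at $r=L/2$. If $F_c$ grows
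linearly from zero to a small fraction of $L^2$ in a time $T\gg L$, then
$C_{\mu\nu}$ remains close to $g_{\mu\nu}$ everywhere. We do not claim
that these two configurations solve the field equations of a particular
model, nor that our numerical coefficients are optimal.

\section{Experimental constraints on a screened scalar--Gauss-Bonnet
coupling}
We take for $J$ the last 4~Gyr, ending $2\tau_0$ before the present. With
$H_0=70~{\rm km\,s^{-1}\,Mpc^{-1}}$, one has $T\simeq1226$~Mpc and
$1/H_0\simeq4283$~Mpc. This period extends to a redshift of about $0.37$,
and the only cosmological information we use is
\begin{equation}
0<H\leq1.25\,H_0\ ,\qquad a\geq0.72\,a_0\qquad\hbox{on $J$.}
\label{data}
\end{equation}
These quantities refer to the metric $g_{\mu\nu}$. They are the observed
ones if the coupling $A(\varphi)$ to visible matter has varied little.
Otherwise Eq.~(\ref{main}) is unchanged, but the numbers in (\ref{data})
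must be converted.

Our first test body is the Sun, which is older than $T$. With
$r_*=6.96\times10^8$~m, $m=1477$~m and $v=1/2$, Eq.~(\ref{constants})
gives
\begin{equation}
K\simeq5\ ,\qquad\lambda\simeq31~{\rm yr}\ ,\qquad
\lambda H_0\simeq2.2\times10^{-9}\ .
\end{equation}
Hypothesis (H1) then allows anomalous accelerations of about $10^{-3}$
times the surface gravity, i.e., $0.3~{\rm m\,s^{-2}}$. This leaves room
for the rotation of the Sun, for the planets, and for the fraction
$3\times10^{-4}$ of its mass that it has radiated. By comparison, the
Cassini experiment~\cite{bit03} confirmed general relativity to a few
parts in $10^5$, with signals which crossed this very shell. Of course, no
experiment checks (H1) at every point and over 4~Gyr. It states that
screening works, with a precision much lower than the one measured today.
Hypothesis (H2) is not directly measured near the Sun either, but it is
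far weaker than the percent-level bound on $c_T$ obtained in the
environment of a binary pulsar~\cite{bpv16}.

Let $\overline{\OGB}$ be the mean of $\OGB$ over $J$ with the weight
$dt/H$. Equations (\ref{main}) and (\ref{data}) give $|\overline{\OGB}|
\leq1.25\,H_0\,(6\lambda+3L^2/T)$, hence
\begin{equation}
\big|\overline{\OGB}\big|<2\times10^{-8}
+8\times10^{-5}\left(\frac{L}{10~{\rm Mpc}}\right)^2\ .
\label{bound}
\end{equation}
The value $L=10$~Mpc is appropriate to models in which the scalar field is
nearly homogeneous on the scales usually treated by linear perturbation
theory. Even for $L=100$~Mpc, the mean Gauss-Bonnet contribution is below
one percent. Conversely, $|\overline{\OGB}|=0.1$ would require the
homogeneous solution to fail, in the sense of (\ref{homogeneous}), on all
scales up to 350~Mpc.

For the luminal family (\ref{luminal}), one has $\dot F_c=(a/a_0)\,
\OGB(t_0)/H_0$, and therefore $\osc_JF_c\geq0.72\,T\,|\OGB(t_0)|/H_0$.
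Equation (\ref{main}) gives $|\OGB(t_0)|\leq H_0(6\lambda+3L^2/T)/0.72$.
{\it The present value of $\OGB$ thus satisfies the same bound
{\rm(\ref{bound})}, in the very models for which GW170817 gives none.}

In other models, a small mean could hide short episodes of large $\OGB$.
They are limited by the stability condition $\ddot F_c\leq1$, through the
argument of Landau's interpolation inequality. Taylor's formula gives
$F_c(t\pm s)\leq F_c(t)\pm s\dot F_c(t)+s^2/2$, so that $|\dot
F_c(t)|\leq(6\lambda T+3L^2)/s+s/2$ if $t\pm s\in J$. The best choice of
$s$ yields
\begin{equation}
|\OGB(t)|\leq H\,s\ ,\qquad s=\sqrt{12\lambda T+6L^2}\ .
\end{equation}
For $L=10$~Mpc, this means $|\OGB|<8\times10^{-3}$ at every time of $J$
farther than $s\simeq80$~Myr from its ends.

A much tighter bound holds when screening suppresses the spatial gradient
of $\varphi$ without stopping its evolution. This is the case of the usual
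Vainshtein solutions of shift-symmetric theories, where $\varphi$ is the
sum of the cosmological field and of a static
profile~\cite{bdef11,bpv16}. We may then replace (H3) and
(\ref{homogeneous}) by the following hypothesis.

\begin{itemize}
\item[(H3$'$)] {\it The local field rolls.} The cosmological field crosses
an interval $[\varphi_1,\varphi_2]$ monotonically, during a period
$J'\subset J$ of duration at least $T/2$. At each point of the shell,
$\varphi$ takes all the values of this interval during $J$.
\end{itemize}

\noindent
The local field may thus lag behind the cosmological one by as much as a
billion years. At each point of the shell, $\int_J|\dot F|\,dt$ is at
least the total variation of $F(\varphi)$ on $[\varphi_1,\varphi_2]$.
Averaging over the shell and using (\ref{frozen}), we find
\begin{equation}
\int_{J'}|\OGB|\,\frac{dt}{H}=\int_{\varphi_1}^{\varphi_2}
|F'(\varphi)|\,d\varphi\leq\int_Jy\,dt\leq3\lambda T\ .
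\end{equation}
The mean of the absolute value of $\OGB$ over $J'$ is therefore at most
$7.5\,\lambda H_0$. The scale $L$ has disappeared, and it now pays to use
a more compact body. For a slowly rotating neutron star of $1.4\,M_\odot$
which has existed throughout $J^+$, we may take $r_*=10\,m\simeq21$~km and
$v=1/2$. Then $K=10$ and $\lambda\simeq1.24$~s. We obtain
\begin{equation}
\overline{|\OGB|}<2\times10^{-8}\quad\hbox{(Sun)},\qquad
\overline{|\OGB|}<3\times10^{-17}\quad\hbox{(neutron star)}.
\label{rolling}
\end{equation}
The second figure is smaller than the one deduced from GW170817 for
untuned couplings, and it applies to tuned ones as well. It supposes,
however, that screening keeps the field of the neutron star within about
$5\times10^{-4}$ of its general relativistic value, which is more than
observations presently establish.

Let us finally indicate what it would cost to give up (H2). Equation
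(\ref{holonomy}) and hypothesis (H1) imply $\|X\|\leq\ell\,(\|C-g\|
+\|X\|/\lambda)$. Since $\ell/\lambda<1/2$, we have
\begin{equation}
\|C-g\|\geq\frac{\|\dot F\|}{2\ell}\ .
\end{equation}
If $F$ evolved near the Sun at the cosmological rate $\OGB/H_0$, the mean
of $|C_{\mu\nu}-g_{\mu\nu}|$ would exceed $2\times10^9\,|\OGB|$. For any
sizeable $\OGB$, the Einstein-Hilbert term would then be a negligible part
of the graviton's kinetic term in the solar corona.

\section{Conclusions}
In theories with a scalar--Gauss-Bonnet coupling, the graviton metric
differs from $g_{\mu\nu}$ by the second derivatives of the coupling
function. Two consequences follow, independently of the scalar dynamics.
The curvature around a star forces this function to be almost constant in
time, Eq.~(\ref{frozen}), and the stability of the graviton ties its local
value to its large-scale average, Eq.~(\ref{offset}). Their combination
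(\ref{main}) extends the joint use of solar-system and cosmological data,
applied in Ref.~\cite{gef03} to one reconstructed model, to the whole
class (\ref{action}). Within this class, it covers the screening
mechanisms and nonlinear branches left open in Ref.~\cite{acd07}, as well
as the luminal couplings left open by GW170817. The mean Gauss-Bonnet
contribution to the recent Friedmann equation is below $10^{-4}$ if the
homogeneous solution applies at 10~Mpc, and it obeys the much tighter
bounds (\ref{rolling}) if the local field rolls.

When the assumptions of Ref.~\cite{acd07} are satisfied, its figure
remains far smaller than ours; the present bounds are meant for the
theories in which they are not. Our results constrain the recent evolution
of $F$, and not its slope $F'(\varphi)$. They do not exclude a coupling
which acts only in the early universe, nor one which holds the scalar
field at rest on its potential. They do not apply either to the other
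quartic and quintic Horndeski terms, which add to $C_{\mu\nu}$
contributions that are not second derivatives of a function.

\end{document}
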